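\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{E}

\begin{document}
\title{\bf Blind Deconvolution in Deterministic Subspaces:\\ From Local Stability to Efficient Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

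\begin{abstract}
We consider the recovery of a filter $h$ with $K$ taps and a signal $g$ in a known $N$-dimensional subspace $V\subset\CC^L$ from $y=h*g$. Existing guarantees for efficient recovery with $L$ close to $K+N$ take $V$ to be Gaussian or randomly modulated. We give a guarantee for arbitrary $V$, in any number of spatial dimensions. Suppose the spectrum of $g$ is not too concentrated and the problem is locally stable at the single filter $h=\delta$, against perturbations somewhat longer than $K$. Then an eigenvector computation followed by a short sequence of convex programs recovers $g$ and \emph{every} nonzero filter with $K$ taps. The error decays geometrically, and the method tolerates adversarial noise. We show that most signals in a fixed subspace satisfy the hypothesis when the subspace has a spectral gap and small $\ell_1$ distortion. As consequences, partial Hadamard and Fourier codes work at rates arbitrarily close to one with $K$ up to $L/\mathrm{polylog}\,L$, randomly thinned wavelet bases work for the same range of $K$, and an explicit code of rate $1/6$ works with $K=L^{1-o(1)}$.
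\end{abstract}

\section{Introduction}

A signal $g$ of length $L$ passes through an unknown filter $h$ with $K$ taps, and we record $y=h*g$. If $g$ lies in a known subspace $V$ of dimension $N$, there are $K+N-1$ unknowns modulo scaling. One may therefore hope to find both factors once $L$ is not much larger than $K+N$. For which subspaces can this be done efficiently?

The known answer is that Gaussian subspaces will do. The subspaces met in applications are different: they are spanned by wavelets in imaging, and by Hadamard or Fourier vectors in communications. Li, Ling, Strohmer and Wei~\cite{LLSW} found that their gradient method performs well for wavelet and Hadamard subspaces, and they left the theory for these cases open.

In this paper we replace the random model for $V$ by a deterministic criterion. It asks how stable the problem is near the trivial filter. We prove that this local property gives global, efficient recovery of every short filter, with no incoherence assumption on the filter. We then verify the criterion for typical signals in terms of three parameters of $V$, and we bound these parameters for Hadamard, Fourier and wavelet subspaces and for a fully explicit code.

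\subsection{State of the art}

Ahmed, Recht and Romberg~\cite{ARR} proved that nuclear norm minimization succeeds for Gaussian $V$ when $L\gtrsim(K+\mu_h^2N)\,\mathrm{polylog}\,L$. Here $\mu_h^2\in[1,K]$ is the ratio of the peak to the mean of $|\hat h|^2$. The paper~\cite{LLSW} obtained a comparable result for regularized gradient descent. Later work removed the regularizer~\cite{MWCC}, treated demixing~\cite{JKS}, and sharpened the bounds for random and adversarial noise~\cite{CFWY,KKS}. All these results use a Gaussian subspace.

The work closest to ours in its aim is Ahmed's~\cite{Ahmed}, extended to demixing in~\cite{HA}. It allows a deterministic subspace, provided the signal is multiplied by independent random signs before the convolution. Its sample size depends on $\mu_h$, on the coherence of the signal and of the basis, and on the target accuracy. Other non-Gaussian results use additional data, such as several random masks~\cite{LX} or autocorrelations~\cite{WJPH}. The identifiability results~\cite{LLB,KK} cover generic and some sub-band subspaces, but do not give efficient algorithms for general $V$. We know of no earlier efficient recovery guarantee at near-optimal sample size from a single convolution with a Hadamard or an unmodulated wavelet subspace.

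Several of our ingredients are borrowed. Solving for an inverse filter linearizes the problem, as in~\cite{KH,LS,SD}. The least-squares equalizers of Section~\ref{ss:eq} are classical. Our iteration is a blind version of the decision-feedback equalizer~\cite{Austin} in its block-iterative form~\cite{CW}. An $\ell_1$ loss and its sharpness were used for bilinear measurements with a random design in~\cite{CDDD}. The spectral gap of a squared Gram matrix appears in frame scaling~\cite{KLR}. The plan of a spectral start followed by local refinement is that of~\cite{LLSW}.

\subsection{Organization of the paper}

Section~\ref{s:setup} fixes the model. Section~\ref{s:main} presents the algorithm and the results, and Section~\ref{s:proof} contains the proofs. The published facts we use are stated in the Appendix.

\subsection{Notation}

Signals are functions on $G=\mathbb{Z}_n^d$, and $L=n^d$. We write $\hat z(l)=\sum_xz(x)e^{-2\pi i\,l\cdot x/n}$, and $\avg$ denotes the mean over the $L$ frequencies. Put
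\[
|z|_p=(\avg|\hat z|^p)^{1/p},\qquad |z|_\infty=\max|\hat z|.
\]
Then $|z|_2$ equals the Euclidean norm $\|z\|$, we have $|z|_1\le\|z\|$, and
\begin{equation}\label{eq:holder}
|a*b|_1\le\|a\|\,\|b\|,\qquad |a*b|_1\le|a|_\infty|b|_1,\qquad \|a*b\|\le|a|_\infty\|b\|.
\end{equation}
Inner products are conjugate linear in the first slot. The unit impulse is $\delta$, the shift by $x$ is $S_x$, convolution with $\chi$ is $C_\chi$, and $z^\sharp(x)=\overline{z(-x)}$. The space $\FF_s$ consists of the filters supported in $W_s=\{-s,\dots,s\}^d$. The positive constants $C,c$ may change from line to line and depend only on $d$, unless stated otherwise.

\section{Problem setup}\label{s:setup}

We observe
\begin{equation}\label{eq:model}
y=h*g+e,\qquad h\in\FF_k\setminus\{0\},\quad g\in V\setminus\{0\}.
\end{equation}
Here $k\ge1$, $K=(2k+1)^d$, and $e$ is arbitrary noise. The known subspace $V\subset\CC^G$ has dimension $N\ge2$ and orthogonal projection $P$. A filter supported in another box of the same size reduces to this case by shifting $y$. The pair $(h,g)$ can be found only up to $(h/b,bg)$ with $b\ne0$.

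For $d=1$ this is the model of~\cite{LLSW} with an arbitrary coding matrix. Call an orthonormal basis $(u_j)$ of $\CC^G$ \emph{flat} if $|\hat u_j(l)|=1$ for all $j$ and $l$. The Hadamard codes of~\cite{LLSW} are spanned by part of a flat basis, because there the vectors $\hat u_j$ are columns of a Hadamard matrix with signed rows. So are the Fourier (OFDM) codes, for which the $u_j$ are impulses.

\section{Algorithm and main results}\label{s:main}

\subsection{Three observations}

\noindent{\bf Observation 1 -- Stability at the trivial filter.}
Move the pair $(\delta,g)$ in a direction $(-\chi,v)$ with $v\perp g$. To first order the data change by $v-\chi*g$. Define
\[
\alpha_s(g)=\min\bigl\{|v-\chi*g|_1:\ v\in V,\ v\perp g,\ \|v\|=1,\ \chi\in\FF_s\bigr\}\le1 .
\]
Since $\delta\in\FF_s$, this gives
\begin{equation}\label{eq:alpha}
|v-\chi*g|_1\ge\alpha_s(g)\dist(v,\CC g)\qquad\text{for all }v\in V,\ \chi\in\FF_s .
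\end{equation}

\noindent{\bf Observation 2 -- Every short filter is almost invertible.}
Fix $\eps\in(0,1]$ and an integer $m$. We call $R<\infty$ an \emph{admissible gain} for $h$ if there are $\phi,\psi\in\FF_{2m}$ with
\begin{equation}\label{eq:gain}
\phi*h+\psi=\delta,\qquad|\phi|_\infty\le R,\qquad|\psi|_\infty\le1,\qquad\|\psi\|^2\le\eps .
\end{equation}
Lemma~\ref{lem:eq} shows that every nonzero $h\in\FF_k$ has an admissible gain once $m\ge4dk/\eps$, wherever its zeros lie. The unequalized part $\psi*g$ has norm at most $\beta_\eps(g)\|g\|$, where
\[
\beta_\eps(g)^2=\max\bigl\{\avg(a|\hat g|^2):\ 0\le a\le1,\ \avg a\le\eps\bigr\}\big/\|g\|^2 .
\]
This is the largest share of the energy of $g$ on a fraction $\eps$ of the frequencies. It satisfies $\sqrt\eps\le\beta_\eps(g)\le\sqrt\eps\,|g|_\infty/\|g\|$.

\medskip
\noindent{\bf Observation 3 -- The unequalized part can be fed back.}
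Without noise, $g=\phi*y+\psi*g$. Replacing the last $g$ by an estimate $v_t$ makes this equation linear in $(\phi,\psi,g)$. By~\eqref{eq:holder} the replacement costs at most $\sqrt\eps\,\|v_t-g\|$ in the norm $|\cdot|_1$. The error therefore contracts if $\sqrt\eps$ is small compared with $\alpha$.

These observations lead to our only hypothesis. It does not involve $h$, and it is invariant under scaling of $g$.

\begin{condition}\label{cond}
The numbers $\eps\in(0,1]$ and $m\in\mathbb{N}$ satisfy $m\ge4dk/\eps$ and $6m+1\le n$, and
\[
\beta_\eps(g)\le\alpha/16,\qquad\text{where }\alpha:=\alpha_{3m}(g).
\]
\end{condition}

\subsection{The algorithm}

The inputs are $y$, $V$, $\eps$, $m$, a gain $R$, a tolerance $\zeta\ge0$, and an exponent $q\in\{2,\infty\}$ with dual exponent $q'\in\{2,1\}$.

\begin{algorithm}[h!]
\caption{Spectral initialization}\label{alg:init}
\begin{algorithmic}[1]
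\State Form the Hermitian form $J(v)=\min_{\phi\in\FF_{2m}}\bigl(\|\phi*y-v\|^2+\eps R^{-2}\|\phi\|^2\bigr)$ on $V$.
\State Output a unit eigenvector $v_0\in V$ for its smallest eigenvalue.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h!]
\caption{Blind decision feedback}\label{alg:dfe}
\begin{algorithmic}[1]
\For{$t=0,1,2,\dots$}
\State Minimize $|\phi*y+\psi*v_t-v|_1$, to within $\zeta$, over $\phi,\psi\in\FF_{2m}$ and $v\in V$ with
\[
|\phi|_q\le2R,\qquad\|\psi\|\le\sqrt\eps,\qquad\ip{v_0}{v}=1 .
\]
\State Let $v_{t+1}$ be the vector $v$ so found.
\EndFor
\end{algorithmic}
\end{algorithm}

Each step is a second-order cone program with $O(L)$ variables, so it is solvable in polynomial time. To estimate the filter, take any $M\ge|h|_\infty$ and let $h_t$ minimize $\|u*v_t-y\|$ over $u\in\FF_k$ with $|u|_\infty\le M$.

\subsection{Main results}

The first theorem involves no randomness.

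\begin{theorem}\label{thm:main}
Let $V$ be any subspace, and let the unit vector $g\in V$ satisfy Condition~\ref{cond}. Then $\varsigma:=\min\{\|u*g\|:u\in\FF_k,\ \|u\|=1\}$ is positive, and the following hold for every nonzero $h\in\FF_k$.
\begin{enumerate}
\item[(i)] If $h'*g'=h*g$ with $h'\in\FF_k$ and $g'\in V$, then $(h',g')=(h/b,bg)$ for some $b\ne0$.
\item[(ii)] Let $\tau$ be the largest number such that $|\hat h|<\tau$ at no more than $\eps L/4$ frequencies. Then $\tau>0$, and $1/(\tau\sqrt\eps)$ is an admissible gain.
\item[(iii)] Let $R$ be any admissible gain, and assume $R\|e\|\le\sqrt\eps$. There is a scalar $b$ with $1\le|b|\le1.03$ such that, for all $t\ge0$,
\[
\|v_t-bg\|\le E_t:=4^{-t-1}+\frac{5R\,|e|_{q'}+2\zeta}{\alpha},\qquad
\|h_t-h/b\|\le\frac{4ME_t+2\|e\|}{\varsigma}.
\]
If $e=0$, the same holds with $R=\infty$, where all terms and constraints containing $R$ are dropped.
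\end{enumerate}
\end{theorem}

The dependence on a constant of type $\alpha$ cannot be avoided.

\begin{proposition}\label{prop:lower}
Let $g\in V$ be a unit vector. For all small $a>0$ there are $h'\in\FF_k$, $g'\in V$ and $e$ such that $\|h'-\delta\|=O(a)$,
\[
h'*g'=\delta*g+e,\qquad\tan\angle(g,g')=a,\qquad|e|_1=\alpha_k(g)\,a+O(a^2).
\]
\end{proposition}

Thus near $(\delta,g)$ no estimator amplifies small noise, measured in $|\cdot|_1$, by less than $1/(2\alpha_k)$. In the other direction, $R=1$ is admissible near $h=\delta$ (take $\phi=\delta$), and Theorem~\ref{thm:main} with $q=\infty$ gives amplification $5/\alpha_{3m}$. The necessary and the sufficient condition differ in the size of the window and in the requirement on $\beta_\eps$.

We next verify Condition~\ref{cond} for most signals in a fixed subspace. Let $(P_{ll'})$ be the matrix of $P$ in the unitary Fourier basis. Put $\pi_l=P_{ll}/N$ and $\sigma_l=\sqrt{L\pi_l}$. Since $\sum_{l'}|P_{ll'}|^2=P_{ll}$, the matrix
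\[
\TT_{ll'}=|P_{ll'}|^2/P_{ll}
\]
is a reversible Markov chain on $\{l:\pi_l>0\}$ with stationary law $\pi$. Let $\gamma$ be its spectral gap, that is, one minus its second largest eigenvalue. Define
\[
\mu=\max_l\sigma_l,\qquad
\Delta=\max_{v\in V\setminus\{0\}}\frac{\|v\|}{\avg(\sigma|\hat v|)},\qquad
\Theta=\frac{\mu\Delta}{\gamma}\ge1 .
\]
The gap $\gamma$ measures how far $V$ is from being invariant under a nontrivial filter. The distortion $\Delta$ measures how far a vector of $V$ can concentrate on few frequencies, where a filter could erase it. A \emph{Gaussian signal} in $V$ is $g=N^{-1/2}\sum_j\xi_ju_j$, where $(u_j)$ is an orthonormal basis of $V$ and the $\xi_j$ are independent standard complex Gaussians. Its direction is uniform on the sphere of $V$.

\begin{theorem}\label{thm:gap}
Let $V$ be any subspace with $N\ge(2\Theta)^CK$. There are $\eps$ and $m$, depending only on $\Theta,k,d$, such that a Gaussian signal in $V$ satisfies Condition~\ref{cond} with $\eps,\alpha\ge(2\Theta)^{-C}$, with probability at least $1-C\exp\bigl(-N(2\Theta)^{-C}\bigr)$.
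\end{theorem}

There is no logarithmic factor: for bounded $\Theta$, filters with $K\le cN$ taps are allowed. Our last theorem treats concrete subspaces. In (a) and (b), $V=\mathrm{span}\{u_j:j\in\Lambda\}$, where each index $j$ belongs to $\Lambda$ independently with probability $p_j$.

\begin{theorem}\label{thm:ex}
Let $\rho\in(0,1/2]$ and $L\ge C$, and let $g$ be a Gaussian signal in $V$. In each of the following cases, Condition~\ref{cond} holds with $\eps,\alpha\ge1/\Gamma$, with probability at least $1-L^{-5}$, provided
\[
L\ge\Gamma K .
\]
\begin{enumerate}
\item[(a)] \emph{Hadamard, Fourier and other flat codes.} The basis is flat, $p_j=p$ with $\log^9L\le pL\le(1-\rho)L$, and $\Gamma=(\rho^{-1}\log L)^C$. If $p\le\log^{-8}L$, the $\xi_j$ may instead be uniform on $\{\pm1,\pm i\}$.
\item[(b)] \emph{Wavelets.} The basis is a periodized tensor-product orthonormal wavelet basis with compactly supported filters and fixed depth, $\rho\le p_j\le1-\rho$, and $\Gamma=(\rho^{-1}\log L)^C$. Here $C$ also depends on the filters and the depth.
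\item[(c)] \emph{An explicit code.} We have $d=1$ and $L=6N$, the space $V$ is the deterministic subspace constructed in Section~\ref{ss:ex}, and $\Gamma=(\log\log L)^{C\log\log L}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The events in Theorems~\ref{thm:gap} and~\ref{thm:ex} do not involve $h$ or $e$. Both may be chosen with knowledge of $V$ and $g$.
\item Counting parameters gives the lower bound $L\ge K+N-1$. In (a) we have $N\approx pL$, so the result has the optimal leading constant in $N$ and is optimal in $K$ up to logarithms. It includes $K=N$ with QPSK symbols, which is the communications setting of~\cite{LLSW}.
\item Some restrictions are unavoidable. If $V$ contains two adjacent impulses, neither is identifiable, so not every signal can be allowed. If $V$ contains all coarse scaling functions, it contains the constants, and a filter of mean zero erases them. So the wavelet basis in (b) must be thinned at every scale if all filters are to be covered.
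\item Take $q=2$ and add the constraint $\|v\|\le2$ to Algorithm~\ref{alg:dfe}, which does not affect the proof. The feasible set is then a product of Euclidean balls. The subgradient method reaches tolerance $\zeta$ in $O((1+R\|y\|)^2\zeta^{-2})$ steps, each costing a few FFTs and one application of $P$. We do not prove a nearly linear running time at high accuracy.
\item Exact recovery needs no bound on $R$, but the noise bound does, and $R$ is large when $h$ has a wide stop band. We treat worst-case noise, and we do not obtain the additional averaging that~\cite{LLSW,CFWY} prove for random noise with Gaussian $V$. The exponents $C$ have not been optimized.
\end{enumerate}

\section{Proofs of the main theorems}\label{s:proof}

Sections~\ref{ss:eq} and~\ref{ss:main} prove the deterministic results, and Section~\ref{ss:gap} proves Theorem~\ref{thm:gap}. Section~\ref{ss:basis} bounds $\Theta$ for subspaces spanned by part of a basis. Section~\ref{ss:thin} treats flat codes of small dimension, where $N$ may be smaller than $K$. Section~\ref{ss:ex} assembles Theorem~\ref{thm:ex}.

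\subsection{Equalizers for arbitrary filters}\label{ss:eq}

\begin{lemma}\label{lem:eq}
Let $m\ge4dk/\eps$, $2m+1\le n$ and $h\in\FF_k\setminus\{0\}$. Then $\hat h$ vanishes at fewer than $\eps L/4$ frequencies, so the number $\tau$ of Theorem~\ref{thm:main}(ii) is positive. Moreover, \eqref{eq:gain} holds with $R=1/(\tau\sqrt\eps)$.
\end{lemma}

\begin{proof}
Up to a monomial factor, $\hat h$ is a nonzero polynomial of degree at most $2k$ in each variable, evaluated on a product grid of side $n$. By induction on $d$ it is nonzero at $(n-2k)^d$ or more grid points. The fraction of zeros is therefore at most $2dk/n<\eps/4$.

Let $H:\FF_{m-k}\to\FF_m$ be convolution with $h$. Put $\tau_0=\tau\sqrt\eps/2$ and $f(s)=\tau_0^2/(s+\tau_0^2)$, and consider the operators
\[
F=H^*(HH^*+\tau_0^2)^{-1},\qquad Q=f(HH^*)
\]
on $\FF_m$. They satisfy $HF+Q=I$, $0\preceq Q\preceq I$ and $\|F\|\le1/(2\tau_0)=R$.

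We turn these operators into filters by averaging over the delay. For an operator $X$ on $\FF_m$ let
\[
[X]=\frac1{|W_m|}\sum_{x\in W_m}S_{-x}XS_x\delta\ \in\FF_{2m}.
\]
The Fourier transform of $[X]$ at $l$ is $\ip{e_l}{Xe_l}$, where $e_l$ is the unit vector $|W_m|^{-1/2}e^{2\pi i\,l\cdot x/n}$ on $W_m$. Take $\phi=[F]$ and $\psi=[Q]$. Since convolution commutes with shifts, $\phi*h+\psi=[I]=\delta$. Also $|\phi|_\infty\le R$ and $0\le\hat\psi\le1$. Hence
\[
\|\psi\|^2\le\avg\hat\psi=\psi(0)=\frac{\Tr Q}{|W_m|}=\frac{|W_m|-|W_{m-k}|+\Tr f(H^*H)}{|W_m|}.
\]
We have $1-|W_{m-k}|/|W_m|\le2dk/(2m+1)\le\eps/4$. The operator $H^*H$ is the compression of $C_h^*C_h$ to $\FF_{m-k}$, and $f$ is convex. Jensen's inequality, applied to each vector $w$ of an orthonormal eigenbasis of $H^*H$, gives
\[
\Tr f(H^*H)\le\sum_w\ip{w}{f(C_h^*C_h)w}=|W_{m-k}|\avg f(|\hat h|^2).
\]
Finally, $f\le1$ everywhere and $f(|\hat h|^2)\le\eps/4$ where $|\hat h|\ge\tau$. So $\avg f(|\hat h|^2)\le\eps/2$, and $\|\psi\|^2\le\eps$.
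\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\beta=\beta_\eps(g)$, so that $0<\sqrt\eps\le\beta\le\alpha/16$. Part (ii) is Lemma~\ref{lem:eq}. If $u*g=0$ for a nonzero $u\in\FF_k$, the same lemma shows that $\hat g$ is supported on fewer than $\eps L$ frequencies. Then $\beta=1$, which is impossible. Hence $\varsigma>0$.

\paragraph{Uniqueness.}
In (i) we have $h*g\ne0$, so $h'\ne0$. Take $\phi',\psi'$ as in~\eqref{eq:gain} for $h'$, and write $g'=bg+v$ with $v\perp g$. The identity $g'-\psi'*g'=\phi'*h*g$ becomes
\[
v-(\phi'*h-b\delta+b\psi')*g=\psi'*v .
\]
The filter in parentheses lies in $\FF_{3m}$. By~\eqref{eq:alpha} and~\eqref{eq:holder}, $\alpha\|v\|\le\sqrt\eps\,\|v\|$, so $v=0$. Then $(bh'-h)*g=0$, and $bh'=h$.

\paragraph{Initialization.}
Fix $\phi_0,\psi_0$ as in~\eqref{eq:gain} for $h$. Then
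\[
\|\phi_0*y-g\|\le\|\psi_0*g\|+R\|e\|\le2\beta,\qquad\eps R^{-2}\|\phi_0\|^2\le\beta^2 .
\]
Thus $J(v_0)\le J(g)\le5\beta^2$. Let $\phi$ attain $J(v_0)$, and let $\theta=\angle(v_0,g)$. By~\eqref{eq:alpha}, \eqref{eq:holder} and $\|e\|\le\sqrt\eps/R$,
\[
\alpha\sin\theta\le|v_0-\phi*h*g|_1\le\|v_0-\phi*y\|+\|\phi\|\,\|e\|\le\sqrt{2J(v_0)}\le\sqrt{10}\,\beta .
\]
So $\sin\theta\le1/5$. Put $b=1/\ip{v_0}{g}$ and $D_t=\|v_t-bg\|$. Then $|b|=1/\cos\theta\in[1,1.03]$ and $D_0=\tan\theta\le1/4$.

\paragraph{Contraction.}
The triple $(b\phi_0,\psi_0,bg)$ is feasible at step $t$. Its residual is $\psi_0*(v_t-bg)+b\phi_0*e$, so its objective value is at most $\sqrt\eps D_t+1.03R|e|_{q'}$. The residual of the triple $(\phi,\psi,v_{t+1})$ found by the algorithm is
\[
\bigl[(\phi*h+b\psi)*g-v_{t+1}\bigr]+\psi*(v_t-bg)+\phi*e .
\]
Apply~\eqref{eq:alpha} to the bracket and~\eqref{eq:holder} to the other two terms. This gives
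\[
\alpha\dist(v_{t+1},\CC g)\le2\sqrt\eps D_t+3.03R|e|_{q'}+\zeta .
\]
The vector $w=v_{t+1}-bg$ is orthogonal to $v_0$, so $|\ip{g}{w}|\le\|w\|\sin\theta$. Hence $\dist(v_{t+1},\CC g)=\dist(w,\CC g)\ge D_{t+1}\cos\theta$. Using $\sqrt\eps\le\alpha/16$, we obtain
\[
D_{t+1}\le\tfrac14D_t+\bigl(3.2R|e|_{q'}+1.03\zeta\bigr)/\alpha ,
\]
and $D_t\le E_t$ follows by induction. If $e=0$ and $R=\infty$, use any pair $\phi_0,\psi_0$ from Lemma~\ref{lem:eq}. All terms containing $R$ are then absent.

\paragraph{The filter.}
The filter $h/b$ is feasible for the problem defining $h_t$, with residual at most $ME_t+\|e\|$. So $u=h_t-h/b$ satisfies $\|u*v_t\|\le2ME_t+2\|e\|$ and $|u|_\infty\le2M$. Therefore $\varsigma\|u\|\le\|u*bg\|\le4ME_t+2\|e\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $(v,\chi)$ attain $\alpha_k(g)$. Take $h'=\delta-a\chi$ and $g'=g+av$. Then $e=a(v-\chi*g)-a^2\chi*v$ has the stated properties.
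\end{proof}

\subsection{From a spectral gap to stability}\label{ss:gap}

We prove Theorem~\ref{thm:gap}. The idea is that if $\hat\chi\hat g$ is close to the spectrum of a vector of $V$, then a truncation of $\hat\chi$ is nearly harmonic for $\TT$, and hence nearly constant.

In this subsection $\|\cdot\|_p$ and $\ip{\cdot}{\cdot}$ refer to the probability measure $\pi$, and functions are restricted to its support. For $v\in V$ put $\tilde v=\hat v/\sigma$. Then
\[
\|\tilde v\|_2=\|v\|,\qquad\|\tilde v\|_1=\avg(\sigma|\hat v|)\ge\|v\|/\Delta .
\]
Let $\Pi$ be the orthogonal projection of $L^2(\pi)$ onto $\{\tilde v:v\in V\}$, and let $z=\tilde g$. Each $z_l$ is a standard complex Gaussian, and $\|z\|_2=\|\xi\|/\sqrt N$. Let $D_f$ be multiplication by $f$ on the Fourier side, and let $\LL=I-\TT$. For any functions $\omega$ and $u$,
\begin{equation}\label{eq:dirichlet}
\E\ip{\Pi(\omega z)}{uz}=\tfrac1N\Tr(PD_\omega^*PD_uP)=\ip{\omega}{\TT u},\qquad\E\ip{\omega z}{uz}=\ip{\omega}{u}.
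\end{equation}
In particular $\TT$ is positive semidefinite, and $N\ip{u}{\LL u}=\|(I-P)D_uP\|_F^2$.

For a small absolute constant $c_0$, set
\[
\vt=c_0\Theta^{-2},\qquad\eps=\vt^8,\qquad m=\lceil4dk/\eps\rceil,\qquad A=\vt^{-3},\qquad B=\sqrt{8\log(2\vt^{-4})}.
\]
Note that $\mu\le1/\vt$. By taking $C$ large in the theorem, we may assume that $N$ exceeds a large multiple of $\vt^{-9}|W_{3m}|$. In particular $6m+1\le n$.

\paragraph{Step 1: the good event.}
For $\chi\in\FF_{3m}$, clip the real and imaginary parts of $\hat\chi$ to $[-A,A]$. By Fact~3 in the Appendix, the class of all these clipped functions contains a $\vt$-net $\mathcal N$ in $L^2(\pi)$ with $\log|\mathcal N|\le C|W_{3m}|\log(1/\vt)$. The net does not depend on $g$.

For $u\in\mathcal N$ choose a unimodular function $\omega_u$ with $\ip{\omega_u}{\LL u}=\|\LL u\|_1$, and put $w_u=(I-\Pi)(\omega_uz)$. We claim that, with probability at least $1-Ce^{-cN\vt^8}$,
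\begin{gather}
\tfrac12\le\|z\|_2\le2,\qquad\|(|z|-B)_+\|_2\le2\vt^4,\qquad\pi\{|z|\le\vt\}\le25\vt^2,\label{eq:Ez}\\
\|(|w_u|-B)_+\|_2\le2\vt^4,\qquad\mathrm{Re}\,\ip{w_u}{uz}\ge\|\LL u\|_1-\vt\qquad\text{for all }u\in\mathcal N.\label{eq:Ew}
\end{gather}

The $l$-th entry of $\Pi(\omega_uz)$ has variance $\|PD_{\omega_u}^*Pe_l\|^2/P_{ll}\le1$, where $e_l$ is now the $l$-th coordinate vector and the norm is Euclidean. So each entry of $w_u$, like each entry of $z$, is a circular Gaussian $X$ of variance at most $4$. Such a variable satisfies $\E(|X|-B)_+^2\le4e^{-B^2/4}=\vt^8$. Also $\E(2\vt-|z_l|)_+^2\le16\vt^4$.

The three functions $\|(|z|-B)_+\|_2$, $\|(|w_u|-B)_+\|_2$ and $\|(2\vt-|z|)_+\|_2$ are $N^{-1/2}$-Lipschitz in $\xi$. By Fact~1, each exceeds its mean by $\vt^4$ with probability at most $e^{-N\vt^8}$. For the third function this gives the bound $5\vt^2$, which implies the last inequality in~\eqref{eq:Ez}.

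Finally, $\ip{w_u}{uz}$ is a quadratic form in $\xi$ whose $N\times N$ matrix has norm at most $2A/N$. Its mean is $\|\LL u\|_1$ by~\eqref{eq:dirichlet}. By Fact~2 it deviates by $\vt$ with probability at most $Ce^{-cN\vt^8}$, and the same fact controls $\|z\|_2$. A union bound over $\mathcal N$ proves the claim. From now on we assume~\eqref{eq:Ez} and~\eqref{eq:Ew}.

\paragraph{Step 2: truncation.}
Suppose that $\alpha_{3m}(g)<\vt^2$, and let $(v,\chi)$ attain the minimum. Then $r=\hat\chi z-\tilde v$ satisfies $\|r\|_1\le\mu\vt^2\le\vt$.

Let $Z=\{|\hat\chi|>A\}$. On $Z\cap\{|z|>\vt\}$ we have $|\tilde v|+|r|>\vt^{-2}$. Markov's inequality and~\eqref{eq:Ez} give $\pi(Z)\le27\vt^2$. Let $u'$ be the clipped version of $\hat\chi$. Off $Z$ we have $u'z-\tilde v=r$. On $Z$ we have $|u'z-\tilde v|\le|\hat\chi z|+|\tilde v|\le|r|+2|\tilde v|$. Hence $\|u'z-\tilde v\|_1\le\vt+2\sqrt{\pi(Z)}$. Replacing $u'$ by a nearest point $u\in\mathcal N$, we get
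\begin{equation}\label{eq:trunc}
\|uz-\tilde v\|_1\le14\vt,\qquad\|uz-\tilde v\|_2\le4A .
\end{equation}

\paragraph{Step 3: the truncation is nearly constant.}
We have $w_u\perp\tilde v$ and $|w_u|\le B+(|w_u|-B)_+$. So~\eqref{eq:Ew} and~\eqref{eq:trunc} give
\[
\|\LL u\|_1\le\vt+|\ip{w_u}{uz-\tilde v}|\le\vt+14B\vt+8A\vt^4\le CB\vt .
\]
Let $u_0$ be the $\pi$-mean of $u$, and let $T=\lceil4\gamma^{-1}\log(1/\vt)\rceil$. Then
\[
u-u_0=\sum_{j<T}\TT^j\LL u+\TT^T(u-u_0).
\]
The operator $\TT$ is a contraction on $L^1(\pi)$, and on mean-zero functions in $L^2(\pi)$ it has norm $1-\gamma$. Therefore
\[
\|u-u_0\|_1\le CTB\vt+2A\vt^4\le CTB\vt .
\]
By~\eqref{eq:Ez}, $\|(u-u_0)z\|_1\le B\|u-u_0\|_1+4A\vt^4$. Together with~\eqref{eq:trunc} and $v\perp g$, this yields
\[
1\le\|v-u_0g\|\le\Delta\|\tilde v-u_0z\|_1\le C\Theta\vt\log^2(1/\vt)=C\sqrt{c_0}\,\sqrt\vt\log^2(1/\vt).
\]
This is false for small $c_0$. Hence $\alpha_{3m}(g)\ge\vt^2$.

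\paragraph{Step 4: concentration of the spectrum.}
If $0\le a\le1$ and $\avg a\le\eps$, then $\sum_l\pi_la_l\le\mu^2\eps\le\vt^6$. By~\eqref{eq:Ez},
\[
\bigl(\avg a|\hat g|^2\bigr)^{1/2}=\|\sqrt a\,z\|_2\le B\vt^3+2\vt^4 .
\]
Since $\|g\|\ge1/2$, we get $\beta_\eps(g)\le\vt^2/16$ for small $c_0$. This proves Theorem~\ref{thm:gap}.\qed

\subsection{Subspaces spanned by part of a basis}\label{ss:basis}

Let $V$ be as in Theorem~\ref{thm:ex}(a) or (b), for a general orthonormal basis $(u_j)$. Put $\mu_0=\max_j|u_j|_\infty$. Let $\gamma_0$ be the largest number such that
\begin{equation}\label{eq:gamma0}
\frac1L\sum_j\bigl(\|\chi*u_j\|^2-|\ip{u_j}{\chi*u_j}|^2\bigr)\ge\gamma_0\Var(\hat\chi)\qquad\text{for all }\chi\in\CC^G,
\end{equation}
where $\Var(f)=\avg|f-\avg f|^2$. A flat basis has $\mu_0=\gamma_0=1$.

\begin{lemma}\label{lem:kashin}
Suppose $p_j\le1-p_0$ for all $j$, and $L\ge C$. With probability at least $1-2L^{-10}$, every $v\in V$ satisfies $\|v\|\le C\mu_0p_0^{-1/2}(\log L)^2\,|v|_1$.
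\end{lemma}

\begin{proof}
Since $\|v\|\le\sqrt L\,|v|_1$ always holds, we may assume that $s=\lfloor cp_0L/(\mu_0^2\log^4L)\rfloor\ge1$. The complement of $\Lambda$ contains a Bernoulli$(p_0)$ set. With probability at least $1-L^{-10}$ this set has $\lceil p_0L/2\rceil$ or more elements. It can then be coupled to contain $\lceil p_0L/2\rceil$ independent uniform indices.

The rows $\hat u_j^*$ at these indices annihilate $\hat v$ for every $v\in V$. By Fact~5 they form, after normalization, a matrix with restricted isometry constant at most $1/2$ at order $s$. Split $\hat v$ into blocks of $s$ entries in order of decreasing modulus. The Euclidean norms of the blocks after the first sum to at most $s^{-1/2}\sum_l|\hat v(l)|$. By the restricted isometry property, the norm of the first block is at most $\sqrt3$ times this sum. Thus $\|v\|\le3\sqrt{L/s}\,|v|_1$.
\end{proof}

\begin{lemma}\label{lem:dense}
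Suppose $p_0\le p_j\le1-p_0$ for all $j$, and put $b_0=p_0^2\gamma_0/4$. With probability at least $1-L\exp(-b_0^2L/(2\mu_0^4))$,
\[
N\ge b_0L,\qquad b_0\le\sigma_l^2\le1/b_0\ \text{ for all }l,\qquad\gamma\ge2b_0 .
\]
\end{lemma}

\begin{proof}
Consider the Hermitian form
\[
\mathcal E(\chi)=\|(I-P)C_\chi P\|_F^2=\sum_{j\in\Lambda,\ i\notin\Lambda}|\ip{u_i}{\chi*u_j}|^2 .
\]
It is unchanged when a multiple of $\delta$ is added to $\chi$. By~\eqref{eq:gamma0}, its expectation is at least $4b_0L\Var(\hat\chi)$. Moving one index into or out of $\Lambda$ adds one positive form and removes another, each bounded by $\mu_0^2\|\chi\|^2$. Apply the bounded differences inequality (Fact~4) on $\delta^\perp$, where $\Var(\hat\chi)=\|\chi\|^2$. With the stated probability,
\[
\mathcal E(\chi)\ge2b_0L\Var(\hat\chi)\qquad\text{for all }\chi .
\]
Taking $\hat\chi$ to be the indicator of $l$ gives $P_{ll}(1-P_{ll})\ge b_0$. Hence $b_0\le P_{ll}\le1$, which yields the bounds on $N$ and $\sigma_l$. Since $\pi_l\le1/N$, the $\pi$-variance of $\hat\chi$ is at most $(L/N)\Var(\hat\chi)$. The Dirichlet form of $\TT$ at $\hat\chi$ is $\mathcal E(\chi)/N$, so $\gamma\ge2b_0$.
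\end{proof}

Together the two lemmas give
\begin{equation}\label{eq:Theta}
N\ge b_0L,\qquad\Theta\le C\mu_0\,b_0^{-2}p_0^{-1/2}\log^2L .
\end{equation}

\begin{lemma}\label{lem:wave}
For the wavelet bases of Theorem~\ref{thm:ex}(b) and large $n$, we have $\mu_0\le C$ and $\gamma_0\ge c$, with constants depending on $d$, the filters and the depth.
\end{lemma}

\begin{proof}
The basis consists of translates of finitely many finitely supported sequences $\varphi_a$. These sequences do not depend on $n$, and neither does the fraction $\nu_a>0$ of basis vectors of type $a$. So $\mu_0\le\max_a\sum_x|\varphi_a(x)|$.

Put $\Phi_a=|\hat\varphi_a|^2$. Then $\avg\Phi_a=1$, and $\sum_a\nu_a\Phi_a=1$ by completeness of the basis. With $f=\hat\chi$ and $f_a=\avg(\Phi_af)$, the left side of~\eqref{eq:gamma0} equals
\[
\mathcal Q=\sum_a\nu_a\avg\bigl(\Phi_a|f-f_a|^2\bigr).
\]
Each $\Phi_a$ is a fixed nonzero trigonometric polynomial, so it is positive almost everywhere on the torus. By convergence of Riemann sums, $\avg\min(\Phi_a,\Phi_{a'})\ge c$ for large $n$. Averaging $|f_a-f_{a'}|^2\le2|f-f_a|^2+2|f-f_{a'}|^2$ against this minimum gives $|f_a-f_{a'}|^2\le C\mathcal Q$. Therefore
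\[
\Var(f)\le\sum_a\nu_a\avg\bigl(\Phi_a|f-f_1|^2\bigr)\le C\mathcal Q.\qedhere
\]
\end{proof}

\subsection{Flat codes of small dimension}\label{ss:thin}

Theorem~\ref{thm:gap} requires $N$ to exceed $K$. For thin flat codes we use a different argument, based on the near orthogonality of the shifts of $g$ to each other and to $V$.

For $4s\le n$, define the de la Vall\'ee Poussin window
\[
\Omega_s(x)=\prod_{i=1}^d\bigl(2F_{2s}(x_i)-F_s(x_i)\bigr),\qquad F_s(x)=(1-|x|/s)_+ .
\]
It takes values in $[0,1]$, equals $1$ on $W_s$, and vanishes off $W_{2s}$. Since $\hat F_s\ge0$ has mean one, $|\Omega_s|_1\le3^d$. Pointwise multiplication therefore satisfies $|\Omega_sz|_1\le3^d|z|_1$.

\begin{lemma}\label{lem:thin}
Let $12s<n$, and suppose $\|v\|\le\Delta_0|v|_1$ on $V$. For $g\in V$ put
\[
\eta=\max\bigl\{\|P(\chi*g)\|:\ \chi\in\FF_{2s},\ \chi(0)=0,\ \|\chi\|=1\bigr\}.
\]
If $|\Omega_{3s}\cdot(g^\sharp*g)-\delta|_\infty\le3^{-d}/2$ and $\eta\Delta_0|g|_\infty\le1/4$, then
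\[
\alpha_s(g)\ge\frac1{2\Delta_0(1+2\cdot3^d|g|_\infty^2)} .
\]
\end{lemma}

\begin{proof}
Let $(v,\chi)$ attain $\alpha_s(g)$, and put $r=\chi*g-v$. The values of $g^\sharp*g*\chi$ on $W_{2s}$ involve $g^\sharp*g$ only on $W_{3s}$, and $\Omega_s\chi=\chi$. Hence
\[
\Omega_s\cdot(g^\sharp*g*\chi)-\chi=\Omega_s\cdot\Bigl(\bigl(\Omega_{3s}\cdot(g^\sharp*g)-\delta\bigr)*\chi\Bigr),
\]
and the right side has $|\cdot|_1$ norm at most $|\chi|_1/2$. Substituting $\chi*g=v+r$ gives
\[
|\chi|_1\le2\|\Omega_s\cdot(g^\sharp*v)\|+2\cdot3^d|g|_\infty|r|_1 .
\]
Now $(g^\sharp*v)(x)=\ip{S_xg}{v}$, which vanishes at $x=0$. By duality $\|\Omega_s\cdot(g^\sharp*v)\|\le\eta$. Therefore
\[
\Delta_0^{-1}\le|v|_1\le|r|_1+|g|_\infty|\chi|_1\le(1+2\cdot3^d|g|_\infty^2)|r|_1+2\eta|g|_\infty .
\]
The last term is at most $1/(2\Delta_0)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Theorem~\ref{thm:ex}(a) holds when $p\le\log^{-8}L$.
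\end{lemma}

\begin{proof}
Take $\eps=\log^{-8}L$, $m=\lceil4dk/\eps\rceil$ and $s=3m$. The assumption on $K$ gives $|W_{6s}|\le L/\log^7L$, and in particular $12s<n$. Each of the $O(\log L)$ events used below fails with probability $O(L^{-10})$. By Chernoff's bound, $pL/2\le N\le2pL$. By Lemma~\ref{lem:kashin} we may take $\Delta_0=C\log^2L$. Since the basis is flat, convolution with $u_j$ or with $u_j^\sharp$ is unitary.

\paragraph{Step 1: two bounds for $V$.}
Define
\[
\kappa=\frac1N\Bigl\|\sum_{x\in W_{6s}}S_xPS_x^*\Bigr\|,\qquad
\lambda=\frac1N\max_{\chi(0)=0,\ \|\chi\|=1}\|PC_\chi P\|_F^2 .
\]
The matrix defining $\kappa$ is $\sum_{j\in\Lambda}X_j$, where $X_j=\sum_{x\in W_{6s}}S_xu_ju_j^*S_x^*$. Each $X_j$ is a projection, and the sum of all $L$ of them is $|W_{6s}|I$. The matrix Chernoff bound (Fact~4) gives $\kappa\le C(p|W_{6s}|+\log L)/N\le C\log^{-7}L$.

If $\chi(0)=0$, then $\ip{u_j}{\chi*u_j}=0$ by flatness, and so
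\[
\|PC_\chi P\|_F^2=\sum_{i,j\in\Lambda,\ i\ne j}|\ip{u_i*u_j^\sharp}{\chi}|^2 .
\]
Consider the $O(\log L)$ index sets $\mathcal I$ obtained by prescribing one binary digit. Every ordered pair $i\ne j$ has $i\in\mathcal I$ and $j\notin\mathcal I$ for one of them. Fix $\mathcal I$ and condition on $\Lambda\setminus\mathcal I$. The corresponding part of the form has matrix $\sum_{i\in\Lambda\cap\mathcal I}Y_i$, where $Y_i$ is the projection onto the span of the orthonormal vectors $u_i*u_j^\sharp$, $j\in\Lambda\setminus\mathcal I$. The sum of $Y_i$ over all $L$ indices is $|\Lambda\setminus\mathcal I|\,I$. By the matrix Chernoff bound, this part has norm at most $C(pN+\log L)$. Summing over $\mathcal I$ gives
\[
\lambda\le C\log L\,\bigl(p+N^{-1}\log L\bigr)\le C\log^{-7}L .
\]

\paragraph{Step 2: three bounds for $g$.}
Fix $V$. In both signal models the real and imaginary parts of the $\xi_j$ are independent Gaussian or Rademacher variables, up to a common scale and phase. Subgaussian tail bounds give $\|g\|\ge1/2$ and $|g|_\infty\le C\sqrt{\log L}$.

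The operator in the definition of $\eta$ is $\sum_{j\in\Lambda}\xi_jT_j$, with $T_j\chi=N^{-1/2}P(\chi*u_j)$. We have $\|\sum_jT_j^*T_j\|\le\lambda$ and $\|\sum_jT_jT_j^*\|\le\kappa$. Fact~4 gives $\eta\le C\log^{-3}L$.

Expand the product defining $\Omega_{3s}$. This writes each Fourier coefficient of $\Omega_{3s}\cdot(g^\sharp*g)$ as a combination of $2^d$ terms $\|w*g\|^2$, where each $w\in\FF_{6s}$ is a modulated indicator of a box, normalized so that $\|w\|=1$. The coefficients sum to $1$, and their absolute values sum to $3^d$. For unit vectors $v\in V$ and $v'\in\CC^G$,
\[
|\ip{v'}{w*v}|^2\le\sum_{x\in W_{6s}}|\ip{v'}{S_xv}|^2\le N\kappa .
\]
So $\|w*g\|^2$ is a positive quadratic form in $\xi$ with trace $1$ and norm at most $\kappa$. By Fact~2 and a union bound, all $2^dL$ of these forms lie within $9^{-d}/2$ of $1$. This is the first hypothesis of Lemma~\ref{lem:thin}.

\paragraph{Step 3: conclusion.}
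We have $\eta\Delta_0|g|_\infty\le C\log^{-1/2}L\le1/4$ for large $L$. Lemma~\ref{lem:thin} gives $\alpha_{3m}(g)\ge c\log^{-3}L$. On the other hand, $\beta_\eps(g)\le\sqrt\eps\,|g|_\infty/\|g\|\le C\log^{-7/2}L$. So Condition~\ref{cond} holds for large $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}\label{ss:ex}

For (a), Lemma~\ref{lem:sparse} leaves the case $p>\log^{-8}L$, where we take $p_0=\rho\log^{-8}L$. For (b) we take $p_0=\rho$ and use Lemma~\ref{lem:wave}. In both cases~\eqref{eq:Theta} bounds $\Theta$ and $L/N$ by a fixed power of $\rho^{-1}\log L$. Theorem~\ref{thm:gap} then applies once the exponent in $\Gamma$ is large enough. Since $L\ge\Gamma$, the failure probabilities sum to at most $L^{-5}$.

For (c), Fact~6 provides an explicit $N$-dimensional subspace of $\mathbb{R}^{2N}$ with distortion $\Delta_1\le(\log\log N)^{C\log\log N}$. Let the columns of $U$ be an orthonormal basis of it, and let the columns of $U'$ be an orthonormal basis of its orthogonal complement. Let $\mathsf F$ be the unitary $N\times N$ Fourier matrix. The $6N\times N$ matrix
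\[
\Xi=\frac12\begin{bmatrix}I\\ \mathsf F\\ (U+iU')/\sqrt2\\ (U-iU')/\sqrt2\end{bmatrix}
\]
has orthonormal columns. Define $V=\{v:\hat v\in\mathrm{range}\,\Xi\}$, so that $(P_{ll'})=\Xi\Xi^*$.

Because $[U,U']$ is a real orthogonal matrix, $P_{ll}$ equals $1/4$ on the first two blocks and $1/8$ on the last two. So $\sigma_l^2\in\{3/2,3/4\}$.

From any state, $\TT$ moves to the first block with probability $1/4$. From any state in the first block, it moves to each state of the second block with probability $1/(4N)$. Every row of $\TT^2$ therefore dominates $1/16$ times the uniform law on the second block. By Doeblin's argument $(1-\gamma)^2\le15/16$, so $\gamma\ge1/32$.

Finally, for $\xi\in\CC^N$, the last two blocks and the triangle inequality give
\[
\|\Xi\xi\|_{\ell_1}\ge\|U\xi\|_{\ell_1}/\sqrt2\ge\sqrt{2N}\,\|\xi\|/(2\Delta_1).
\]
In the second step we used the larger of the real and imaginary parts of $\xi$. Hence $\Theta\le C\Delta_1$, and Theorem~\ref{thm:gap} completes the proof.\qed

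\section{Appendix: some useful facts}

\noindent{\bf Fact 1} (Gaussian concentration; see~\cite[Chapter 8]{FR}). If $\xi$ is a standard complex Gaussian vector and $f$ is real and $a$-Lipschitz, then $\Pr\{f(\xi)\ge\E f(\xi)+t\}\le e^{-t^2/a^2}$.

\medskip
\noindent{\bf Fact 2} (Hanson--Wright inequality~\cite{RV13}). Let the $\xi_j$ be independent, and either standard complex Gaussian or uniform on $\{\pm1,\pm i\}$. For every matrix $Q$,
\[
\Pr\{|\xi^*Q\xi-\Tr Q|>t\}\le C\exp\bigl(-c\min\{t^2/\|Q\|_F^2,\ t/\|Q\|\}\bigr).
\]

\noindent{\bf Fact 3} (\cite[Theorem 2.6.7, Lemmas 2.6.15 and 2.6.18]{VW}). Take a $D$-dimensional space of real functions, and clip its members to $[-A,A]$. For every probability measure $\pi$ and $0<t<A$, the resulting class has a $t$-net in $L^2(\pi)$ of size at most $(CA/t)^{CD}$. In Section~\ref{ss:gap} we apply this to real and imaginary parts separately.

\medskip
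\noindent{\bf Fact 4} (Matrix tail bounds~\cite{Tropp}). All matrices below have at most $L$ rows and columns.
\begin{itemize}
\item If $0\preceq X_j\preceq I$ are independent, then $\|\sum X_j\|\le C(\|\sum\E X_j\|+\log L)$ with probability at least $1-L^{-10}$.
\item If the $T_j$ are fixed and the $\xi_j$ are as in Fact~2, then with probability at least $1-L^{-10}$,
\[
\Bigl\|\sum\xi_jT_j\Bigr\|^2\le C\log L\,\max\Bigl\{\Bigl\|\sum T_jT_j^*\Bigr\|,\Bigl\|\sum T_j^*T_j\Bigr\|\Bigr\}.
\]
\item Let $X$ be a Hermitian matrix function of $L$ independent variables, and suppose that changing one variable changes $X$ by at most $a$ in norm. Then $X\succeq\E X-tI$ with probability at least $1-Le^{-t^2/(8La^2)}$.
\end{itemize}

\noindent{\bf Fact 5} (\cite{RV08}, \cite[Theorem 12.31]{FR}). Let $U$ be an $L\times L$ unitary matrix with entries bounded by $\mu_0/\sqrt L$. Draw $r\ge C\mu_0^2s\log^4L$ rows of $\sqrt{L/r}\,U$ independently and uniformly. With probability at least $1-L^{-\log^3L}$, the resulting matrix $X$ satisfies $\frac12\|z\|^2\le\|Xz\|^2\le\frac32\|z\|^2$ for all $s$-sparse $z$.

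\medskip
\noindent{\bf Fact 6} (\cite[Theorem 1.1]{GLR}). There is a deterministic polynomial-time construction of a subspace of $\mathbb{R}^D$, of dimension at least $D/2$, on which $\sqrt D\,\|z\|\le(\log\log D)^{O(\log\log D)}\|z\|_{\ell_1}$.

\end{document}
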